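\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\fr{\mathfrak{r}}
\def\fs{\mathfrak{s}}
\newcommand{\vd}{\boldsymbol{d}}
\newcommand{\vh}{\boldsymbol{h}_{\mathfrak{s}}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the characterisation of\\ regular sequences in affine buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Parkinson and Woess characterised the sequences in an affine building that follow a geodesic ray up to a sublinear error, both by vector distances and by vector Busemann functions. We give a short proof of their theorem, in which both substantial implications come from one elementary lemma about pairs of geodesic lines. The proof also preserves the order of the error term.
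\end{abstract}

\section*{Introduction}

Kaimanovich \cite{K} recast the Multiplicative Ergodic Theorem of Oseledets \cite{O} as a statement about \textit{regular sequences} in a symmetric space, those whose $n$th term is within distance $o(n)$ of a point moving at constant speed along a geodesic ray. He showed that regularity can be read off from either spherical or horospheric coordinates. Cartwright, Kaimanovich and Woess \cite{CKW} studied the same question in trees, and Parkinson and Woess \cite[Theorem~3.2]{PW} settled it for affine buildings of any rank (see also the survey \cite{P}). In a building the two kinds of coordinates are the \textit{vector distance} $\vd$ and the \textit{vector Busemann function} $\vh$ of a sector~$\fs$.

Our aim is a simpler proof of the Parkinson--Woess theorem, which is Theorem~\ref{thm:main} below. The only earlier proof that we know is the one in \cite{PW}. Its hardest part is the passage from $\vh$ to~$\vd$. There one constructs apartments along galleries, compares the retractions based at adjacent sectors, and runs an induction along a reduced word in the Weyl group to turn the sector, one wall at a time, until it faces away from the drift.

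We keep the sector fixed and move the sequence instead. If $\vh(x_k)$ is close to $k\mu$, then $x_k$ is close to a point where $\vh$ equals $k\mu$. Push these points, for $0\leq k\leq n$, a common distance $o(n)$ in the direction of~$\fs$. Consecutive points then lie at distance exactly~$\|\mu\|$. Since $\vh$ does not increase distances, they all lie on one geodesic. This argument is the main new step. It is the same for every drift $\mu$, whether dominant or not, and whether or not it lies on a wall.

The distance by which we must push is controlled by Lemma~\ref{lem:branch}, a two-sided form of \cite[Lemma~3.6]{PW} and an instance of the angle rigidity of Kleiner and Leeb \cite{KL}. Its consequence (\ref{eq:merge}), and the idea of merging nearby points by moving them towards a chamber at infinity, appear in the work of Lang and Schlichenmaier on Nagata dimension \cite[Lemma~3.1 and Proposition~3.3]{LS}, which draws on \cite[\S6]{LPS}. The same lemma produces the geodesic ray from the vector distances. That part of our proof condenses the argument of \cite{PW}, itself modelled on \cite{CKW}, and removes its comparison estimate and its auxiliary tree metric. For the remaining, easy implication we use a monotonicity property of retracted geodesics that is familiar from the Hecke paths of Kapovich and Millson \cite{KM}. None of these results is assumed. From the theory of buildings we take only the $\mathrm{CAT}(0)$ property and the facts needed to define $\vd$ and~$\vh$.

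Sections~\ref{sect:cox} and~\ref{sect:buildings} fix notation and recall those facts. Section~\ref{sect:regular} contains the theorem and its proof, and Section~\ref{sect:applications} records what the proof gives for smaller error terms.

\section{The Coxeter complex}\label{sect:cox}

Let $W_0$ be the finite Weyl group of an irreducible root system in a Euclidean space~$E$. The reflecting hyperplanes of the associated affine Weyl group cut $E$ into a locally finite family of closed simplices, the \textit{chambers} of the \textit{Coxeter complex}~$\Sigma$.

Let $E^+$ be the closed cone of dominant vectors for a fixed choice of simple roots. Each orbit $W_0v$ meets $E^+$ in exactly one point, denoted~$v^+$. The map $v\mapsto v^+$ is isometric on each of the finitely many closed convex cones $wE^+$, $w\in W_0$. These cover $E$, so the map is $1$-Lipschitz.

\section{Affine buildings}\label{sect:buildings}

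\subsection{Standard facts}

Let $\Delta$ be an affine building with Coxeter complex~$\Sigma$, not necessarily thick or locally finite. It carries a metric $d$ which restricts to the Euclidean metric on each apartment. We use the following facts, of which the first two come from the building axioms.
\begin{enumerate}
\item[(B1)] Any two chambers lie in a common apartment.
\item[(B2)] Between two apartments with a common chamber there is a unique isomorphism fixing their intersection pointwise, and it preserves types.
\item[(S)] For each sector $\fs$ and each chamber $c$, some apartment contains $c$ and a subsector of~$\fs$ \cite[Theorem~11.63]{AB}.
\item[(C)] $\Delta$ is $\mathrm{CAT}(0)$ \cite[Theorem~11.16]{AB}. Hence points $x,y$ are joined by a unique geodesic $[x,y]$, and $t\mapsto d\bigl(\gamma(t),\gamma'(t)\bigr)$ is convex whenever $\gamma,\gamma'$ are geodesics of constant, possibly zero, speed \cite[II.1.4 and II.2.2]{BH}.
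\end{enumerate}
The geodesic $[x,y]$ is the straight segment in any apartment containing $x$ and~$y$. In particular:
\begin{enumerate}
\item[(G)] Every geodesic segment splits into finitely many subsegments, each contained in a chamber.
\end{enumerate}

\subsection{Vector distance and charts}

The \textit{vector distance} is $\vd(x,y)=\bigl(\psi(y)-\psi(x)\bigr)^+$, where $\psi$ is any type preserving isomorphism from an apartment containing $x$ and $y$ onto~$\Sigma$. Its norm is $d(x,y)$. By a \textit{chart} we mean a bijection $\phi$ from $E$ onto an apartment such that
\begin{equation}\label{eq:chart}
\vd\bigl(\phi(u),\phi(v)\bigr)=(v-u)^+\qquad\text{for all }u,v\in E.
\end{equation}
Charts are isometric, but need not be simplicial. The maps $\psi^{-1}$ are charts, and a chart remains one when precomposed with any translation or any element of~$W_0$. So for all $x,y\in\Delta$ there is a chart with $\phi(0)=x$ and $\phi\bigl(\vd(x,y)\bigr)=y$. In this chart we see that
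\begin{equation}\label{eq:scale}
\vd(x,z)=t\,\vd(x,y)\qquad\text{if $z\in[x,y]$ and $d(x,z)=t\,d(x,y)$}.
\end{equation}

\subsection{Vector Busemann functions}

Let $\fs$ be a sector in an apartment~$A$, and let $\phi_{\fs}:E\to A$ be the chart with $\phi_{\fs}(E^+)=\fs$. The retraction $\rho_{A,\fs}:\Delta\to A$ is the map whose restriction to each apartment $A'$ containing a subsector of $\fs$ is the isomorphism $A'\to A$ of (B2); see \cite[\S11.7]{AB}. As in \cite{PW}, the \textit{vector Busemann function} of $\fs$ is
$$
\vh=\phi_{\fs}^{-1}\circ\rho_{A,\fs}:\Delta\to E.
$$
For each such $A'$ the inverse of $\vh|_{A'}$ is a chart, which we call an \textit{$\fs$-chart}. It agrees with $\phi_{\fs}$ on a translate of~$E^+$. Together with (S), this gives:
\begin{enumerate}
\item[(H1)] Every chamber lies in the image of an $\fs$-chart, and $\vh\bigl(\phi(v)\bigr)=v$ for all $\fs$-charts $\phi$ and all $v\in E$.
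\item[(H2)] If $\phi$ is an $\fs$-chart, $u\in E$, and $\nu$ is in the interior of $E^+$, then $\phi(u+t\nu)=\phi_{\fs}(u+t\nu)$ for all large~$t$.
\end{enumerate}

By (G), a map $\Delta\to E$ which is $1$-Lipschitz on each chamber is $1$-Lipschitz. This applies to $\vh$ by (H1), and to $\vd(x,\cdot)$ and $\vd(\cdot,x)$ by (B1) and~(\ref{eq:chart}). Thus
\begin{equation}\label{eq:lip}
\begin{aligned}
\|\vh(x)-\vh(y)\|&\leq d(x,y),\\
\|\vd(x,y)-\vd(x',y')\|&\leq d(x,x')+d(y,y').
\end{aligned}
\end{equation}

\section{Regular sequences}\label{sect:regular}

Fix a base point $o\in\Delta$.

\begin{defn}[\cite{PW}]
Let $\lambda\in E^+$. A map $\fr:[0,\infty)\to\Delta$ is a \textit{$\lambda$-ray} if $\vd\bigl(\fr(s),\fr(t)\bigr)=(t-s)\lambda$ whenever $s\leq t$. We call $(x_n)_{n\geq0}$ \textit{$\lambda$-regular} if $d\bigl(x_n,\fr(n)\bigr)=o(n)$ for some $\lambda$-ray~$\fr$.
\end{defn}

\begin{thm}[Parkinson and Woess]\label{thm:main}
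For every $\lambda\in E^+$, every sector $\fs$ and every sequence $(x_n)_{n\geq0}$ in $\Delta$, the following conditions are equivalent.
\begin{enumerate}
\item[\rm(1)] $(x_n)_{n\geq0}$ is $\lambda$-regular.
\item[\rm(2)] $d(x_n,x_{n+1})=o(n)$, and there is $\mu\in W_0\lambda$ with $\vh(x_n)=n\mu+o(n)$.
\item[\rm(3)] $d(x_n,x_{n+1})=o(n)$, and $\vd(o,x_n)=n\lambda+o(n)$.
\end{enumerate}
When they hold, the ray in {\rm(1)} can be chosen to start at~$o$.
\end{thm}

We prove the implications in cyclic order.

\begin{proof}[Proof of Theorem~\ref{thm:main}, {\rm(1)}\,$\Rightarrow$\,{\rm(2)}]
Suppose that $d\bigl(x_n,\fr(n)\bigr)=o(n)$ for a $\lambda$-ray~$\fr$. The triangle inequality gives $d(x_n,x_{n+1})=o(n)$. By (G) and (H1), the path $p=\vh\circ\fr$ is piecewise affine, with velocities in the finite set~$W_0\lambda$.

Let $\nu$ be a unit vector in the interior of $E^+$, and let $x\in\Delta$. Applying (H2) to an $\fs$-chart through $x$ gives $d\bigl(x,\phi_{\fs}(s\nu)\bigr)=\|s\nu-\vh(x)\|$ for large $s$, so
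$$
\langle\vh(x),\nu\rangle=\lim_{s\to\infty}\Bigl(s-d\bigl(x,\phi_{\fs}(s\nu)\bigr)\Bigr).
$$
Hence $t\mapsto\langle p(t),\nu\rangle$ is concave, by~(C). Its slope is non-increasing and takes finitely many values, so it is eventually constant. Letting $\nu$ run through a basis of $E$, we find that $p$ eventually has a constant velocity $\mu\in W_0\lambda$. By~(\ref{eq:lip}), $\vh(x_n)=p(n)+o(n)=n\mu+o(n)$.
\end{proof}

The other two implications rest on the fact that two lines of the same type, once they part, do so at a definite linear rate.

\begin{lemma}\label{lem:branch}
Let $\nu\in E^+$, and choose $C>0$ so that distinct points of $W_0\nu$ are at least $1/C$ apart. For charts $\phi,\phi'$ and $u\in E$, put
$$
f(t)=d\bigl(\phi(u+t\nu),\phi'(u+t\nu)\bigr)\qquad\text{and}\qquad J=\{t\in\RR\mid f(t)=0\}.
$$
If $J$ is nonempty, then it is a closed interval and $\operatorname{dist}(t,J)\leq Cf(t)$ for all $t\in\RR$.
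\end{lemma}

\begin{proof}
The function $f$ is continuous, nonnegative and convex, so $J$ is a closed interval. Let $t\notin J$, let $b$ be the point of $J$ nearest to~$t$, and put $z=\phi(u+b\nu)=\phi'(u+b\nu)$. By (G), we can take $s$ strictly between $b$ and $t$ such that the segments from $z$ to $y=\phi(u+s\nu)$ and from $z$ to $y'=\phi'(u+s\nu)$ each lie in a chamber. By (B1), there is a chart $\chi$ with $\chi(0)=z$ whose image contains $y$ and~$y'$. Since $\vd(z,y)=\vd(z,y')=\bigl((s-b)\nu\bigr)^+$, the vectors $\chi^{-1}(y)$ and $\chi^{-1}(y')$ lie in $(s-b)W_0\nu$. They are distinct because $s\notin J$. Together with convexity and $f(b)=0$, this gives
\[
\frac{f(t)}{|t-b|}\geq\frac{f(s)}{|s-b|}\geq\frac1C.\qedhere
\]
\end{proof}

Both applications of the lemma start from the same observation. Suppose that $d(x_n,x_{n+1})=o(n)$, and that a vector $\mu\in E$ and charts $\phi_0,\phi_1,\ldots$ satisfy
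\begin{equation}\label{eq:near}
d\bigl(x_n,\phi_n(n\mu)\bigr)=o(n).
\end{equation}
Then the triangle inequality, through the points $\phi_{n-1}\bigl((n-1)\mu\bigr)$, $x_{n-1}$ and $x_n$, shows that
\begin{equation}\label{eq:eps}
\eps_n:=d\bigl(\phi_{n-1}(n\mu),\phi_n(n\mu)\bigr)=o(n).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}, {\rm(2)}\,$\Rightarrow$\,{\rm(3)}]
Let $\phi_n$ be an $\fs$-chart whose image contains~$x_n$. Then $x_n=\phi_n\bigl(\vh(x_n)\bigr)$, so (\ref{eq:near}) and (\ref{eq:eps}) hold. Fix $\nu$ in the interior of $E^+$, and apply Lemma~\ref{lem:branch} to $\phi_{k-1}$ and $\phi_k$ with $u=k\mu$. The interval $J$ contains all large $t$ by (H2), and $\operatorname{dist}(0,J)\leq C\eps_k$. Therefore
\begin{equation}\label{eq:merge}
\phi_{k-1}(k\mu+t\nu)=\phi_k(k\mu+t\nu)\qquad\text{for all }t\geq C\eps_k.
\end{equation}

Put $T_n=C\max\{\eps_1,\ldots,\eps_n\}$, so that $T_n=o(n)$. For fixed $n\geq1$ consider the points
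$$
y_k=\phi_k(k\mu+T_n\nu),\qquad 0\leq k\leq n.
$$
By (\ref{eq:merge}) we also have $y_k=\phi_{k-1}(k\mu+T_n\nu)$ for $1\leq k\leq n$. Computing in the chart $\phi_{k-1}$ gives $\vd(y_{k-1},y_k)=\mu^+=\lambda$. Hence, by (H1) and (\ref{eq:lip}),
$$
n\|\lambda\|=\|\vh(y_n)-\vh(y_0)\|\leq d(y_0,y_n)\leq\sum_{k=1}^nd(y_{k-1},y_k)=n\|\lambda\|.
$$
Equality holds throughout, so $y_0,\ldots,y_n$ are equally spaced along $[y_0,y_n]$. By (\ref{eq:scale}), $\vd(y_0,y_n)=n\,\vd(y_0,y_1)=n\lambda$. Finally, by (\ref{eq:lip}),
\begin{align*}
\|\vd(o,x_n)-n\lambda\|&\leq d(o,y_0)+d(x_n,y_n)\\
&\leq d\bigl(o,\phi_0(0)\bigr)+d\bigl(x_n,\phi_n(n\mu)\bigr)+2T_n\|\nu\|=o(n).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, {\rm(3)}\,$\Rightarrow$\,{\rm(1)}]
This time let $\phi_n$ be a chart with $\phi_n(0)=o$ and $\phi_n\bigl(\vd(o,x_n)\bigr)=x_n$. Then (\ref{eq:near}) and (\ref{eq:eps}) hold with $\mu=\lambda$, and $\fr_n(t)=\phi_n(t\lambda)$ defines a $\lambda$-ray from~$o$. Apply Lemma~\ref{lem:branch} to $\phi_{k-1}$ and $\phi_k$ with $\nu=\lambda$ and $u=0$. The interval $J$ contains $0$, and $\operatorname{dist}(k,J)\leq C\eps_k$. Therefore
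$$
\fr_{k-1}(t)=\fr_k(t)\qquad\text{whenever }0\leq t\leq k-C\eps_k.
$$

Put $\delta_n=\sup_{k>n}C\eps_k/k$, so that $\delta_n\to0$. For $n$ so large that $\delta_n<1$, let $t_n=(1-\delta_n)n$. Then $k-C\eps_k\geq t_n$ for all $k>n$, so the rays $\fr_n,\fr_{n+1},\ldots$ all agree on $[0,t_n]$. As $t_n\to\infty$, the rays stabilise on every bounded interval. Their limit is a $\lambda$-ray $\fr$ from $o$ with $\fr(t_n)=\fr_n(t_n)$, and so
\[
d\bigl(x_n,\fr(n)\bigr)\leq d\bigl(x_n,\fr_n(n)\bigr)+2n\delta_n\|\lambda\|=o(n).\qedhere
\]
\end{proof}

\section{Application to error terms}\label{sect:applications}

The estimates above are linear in the errors, so they apply at finer scales as well.

\begin{cor}\label{cor:rate}
Let $g:\{1,2,\ldots\}\to[1,\infty)$ be non-decreasing, with $g(n)/n$ non-increasing and tending to~$0$. Then Theorem~\ref{thm:main} remains true if $o(n)$ is replaced by $O\bigl(g(n)\bigr)$ throughout, including in the definition of $\lambda$-regularity.
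\end{cor}

\begin{proof}
Note that $g(n)\leq g(n+1)\leq2g(n)$. In the proof of (1)\,$\Rightarrow$\,(2) we found $p(n)=n\mu+O(1)$, which suffices. In the other two proofs, (\ref{eq:near}) and (\ref{eq:eps}) now hold with $O\bigl(g(n)\bigr)$. Thus $T_n=O\bigl(g(n)\bigr)$ because $g$ is non-decreasing, and $n\delta_n=O\bigl(g(n)\bigr)$ because $g(n)/n$ is non-increasing. The final displays of those proofs give the result.
\end{proof}

For example, let $(X_n)_{n\geq0}$ be a random sequence in $\Delta$ with bounded steps, such that the increments of $\vh(X_n)$ are independent and identically distributed with mean~$\mu$. This covers the semi-isotropic walks of \cite[Proposition~4.6]{PW} when they have bounded range. By the law of the iterated logarithm and Corollary~\ref{cor:rate}, there is almost surely a $\mu^+$-ray $\fr$ with $d\bigl(X_n,\fr(n)\bigr)=O\bigl(\sqrt{n\log\log n}\,\bigr)$.

\end{document}
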